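\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\edc}{edc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Permanent v. determinant with less symmetry]{Permanent v. determinant: lower bounds from row permutations alone and from scalings alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Ressayre proved exponential lower bounds for determinantal representations of the $m\times m$ permanent that respect both scalings and permutations. We treat each kind of symmetry on its own. Respecting only the even permutations of the rows forces size at least $2^{m^{1/4}}$ for large $m$. A bound of the same form holds for every group of at least $m^{\epsilon m}$ row and column permutations. Respecting only the row and column scalings forces size at least $2^m-1$, which is optimal, and a subtorus of codimension $c$ forces $2^{m-c}-1$. We also obtain the exact bound $\binom{2m}{m}-1$ of Landsberg and Ressayre from a finite subgroup. Without symmetry, the best known lower bound is quasi-polynomial.
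\end{abstract}

\maketitle

\section{Introduction}

The permanent of an $m\times m$ matrix is
\[
\perm_m(x)=\sum_{\sigma\in\FS_m}x_{1\sigma(1)}\cdots x_{m\sigma(m)}.
\]
A \emph{determinantal representation} of size $n$ of a polynomial $f$ on a complex vector space $V$ is an affine map $\tilde A:V\to\cM_n(\CC)$ with $f=\det\circ\tilde A$. The least possible size is written $\dc(f)$. Valiant \cite{Val} proved that it is finite, and conjectured that $\dc(\perm_m)$ is not bounded by a polynomial.

For many years the best lower bound was $m^2/2$, due to Mignon and Ressayre \cite{MR}. Valiant's conjecture was proved in November 2026 by Anthropic and by OpenAI, see \cite[\S1]{Raz}. The bound now stands at
\begin{equation}\label{record}
\dc(\perm_m)\geq\exp\big(\Omega\big((\log m/\log\log m)^2\big)\big),
\end{equation}
see \cite[\S1.1]{Raz} and \cite[\S5]{Knap}. From above, Grenet \cite{Gre} gave a representation of size $2^m-1$. A recent branching program of Curticapean \cite{Cur} gives size $O((2-\epsilon_0)^m)$ for a small $\epsilon_0>0$. So the gap between quasi-polynomial and exponential remains.

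Landsberg and Ressayre \cite{LR} closed this gap for representations with enough symmetry. Up to a scalar, the permanent is preserved by transposition, by the group $\FS_m\times\FS_m$ of row and column permutations, and by the torus
\[
T=\{(x_{ij})\mapsto(s_it_jx_{ij})\mid s,t\in(\CC^*)^m\},
\]
which has dimension $2m-1$. Together these generate its symmetry group. The following is a restatement of their definition.

\begin{definition}
A determinantal representation $\tilde A$ \emph{respects} a group $G\subset\GL(V)$ if for each $g\in G$ there are $P,Q\in\GL_n$ such that one of the identities
\[
\tilde A(gx)=P\tilde A(x)Q^{-1},\qquad \tilde A(gx)=P\tilde A(x)^{\mathsf T}Q^{-1}
\]
holds for all $x$. Let $\edc_G(f)$ be the least size of a determinantal representation of $f$ that respects $G$.
\end{definition}

The main theorem of \cite{LR} says that $\edc_G(\perm_m)=\binom{2m}{m}-1$ when $m\geq3$ and $G$ is the whole symmetry group. They also show that $\edc_G(\perm_m)=2^m-1$ when $G$ is generated by the scalings and permutations of the rows. Their method uses the two kinds of symmetry together: the torus supplies weights, and the permutations supply large orbits of weights. We ask what each kind forces without the other.

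\section{Results}

\subsection{Main Theorem}
Let the alternating group $\FA_m$ act on $\cM_m(\CC)$ by permuting the rows.

\begin{theorem}\label{main}
For all sufficiently large $m$,
\[
\edc_{\FA_m}(\perm_m)\geq 2^{m^{1/4}}.
\]
\end{theorem}

No scaling is assumed, and no column moves. To our knowledge, the best earlier bound under this hypothesis is \eqref{record}.

The closest earlier result is due to Dawar and Wilsenach \cite{DW}. They prove an exponential lower bound for circuits for the permanent on which simultaneous permutations of rows and columns act by permuting the gates. In Theorem \ref{main} only the rows move, and the group may act on the representation by arbitrary linear maps.

Because the columns stay fixed, the proof applies to every large group of permutations.

\begin{theorem}\label{anygroup}
Fix $\epsilon>0$. If $m$ is sufficiently large and $\Gamma\subset\FS_m\times\FS_m$ is any subgroup of order at least $m^{\epsilon m}$, then
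$\edc_\Gamma(\perm_m)\geq 2^{m^{\epsilon/12}}$.
\end{theorem}

\subsection{Scalings and Grenet's representation}

\begin{theorem}\label{torus}
Let $m\geq3$. Then $\edc_T(\perm_m)=2^m-1$, and the same value is obtained for a suitable finite cyclic subgroup of $T$. For every subtorus $S\subset T$ of codimension $c$,
\[
\edc_S(\perm_m)\geq2^{m-c}-1.
\]
\end{theorem}

The value $2^m-1$ is attained by Grenet's representation. It was known to be optimal among matrix products in which each factor uses a single column \cite{Nis,IL}. Theorem \ref{torus} assumes no such ordering. Some hypothesis is needed, by \cite{Cur}. In fact the two results together show that any subtorus respected by a smallest representation of $\perm_m$ has codimension $\Omega(m)$.

\subsection{The bounds of Landsberg and Ressayre from finite groups}
Let $F\subset\GL_m$ be the finite group generated by the even permutation matrices and the diagonal matrices of cube roots of unity. It acts on $\cM_m(\CC)$ on the left, and $F\times F$ acts on both sides.

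\begin{theorem}\label{finite}
Let $m\geq3$. Then
\[
\edc_{F\times F}(\perm_m)=\binom{2m}{m}-1
\qquad\text{and}\qquad
\edc_F(\perm_m)=2^m-1.
\]
\end{theorem}

This contains both lower bounds for the permanent in \cite{LR}.

\subsection{What remains open}
One would most like to prove $\dc(\perm_m)=2^{\Omega(m)}$ with no hypothesis. We do not improve \eqref{record}. We also obtain nothing for the torus of row scalings alone, and we do not expect the exponent $1/4$ to be optimal.

\begin{question}
Is $\edc_{\FA_m}(\perm_m)=2^{\Omega(m)}$?
\end{question}

The next statement shows that any exponent above $2/3$ in Theorem \ref{main} would already go beyond \eqref{record}.

\begin{proposition}\label{transfer}
Let $0<\alpha<1$. If $\edc_{\FA_m}(\perm_m)\geq2^{m^\alpha}$ for all large $m$, then
$\log\dc(\perm_q)\geq(\log q)^{\alpha/(1-\alpha)-o(1)}$ along an infinite sequence of $q$.
\end{proposition}

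\subsection{Overview}
Section \ref{prelim} contains a normal form, the tensor theorem that we quote, and an outline of the proofs with the sources of their ideas. Theorems \ref{torus} and \ref{finite} are the easier results and are proved in \S\ref{scalings}. In \S\ref{ideals} we study ideals that contain the permanent and are stable under row permutations. The remaining results are deduced in \S\ref{perms}.

\section{Preliminaries on symmetries and tensors}\label{prelim}

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$, and $\log$ has base $2$. The irreducible $\FS_r$-module indexed by a partition $\lambda$ is $[\lambda]$. By the branching rule, it has a nonzero $\FS_k$-fixed vector if and only if $\lambda_1\geq k$.

\subsection{Regularity}
Call a representation $\tilde A$ of size $n$ \emph{everywhere regular} if $\tilde A(x)$ has rank at least $n-1$ for all $x$.

\begin{lemma}[von zur Gathen \cite{vzG}; see also {\cite[\S3.3]{LR}}]\label{vzg}
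For $m\geq3$, every determinantal representation of $\perm_m$ is everywhere regular.
\end{lemma}

This property is kept when $\tilde A$ is restricted to an affine subspace $x_0+V'$. If $\tilde A$ respects a group that fixes $x_0$ and preserves $V'$, then the restriction respects the image of that group in $\GL(V')$.

\subsection{A normal form}
The following lemma uses the Levi decomposition in the same way as \cite[\S3]{LR}.

\begin{lemma}\label{normal}
Let $f\neq0$ be a form of degree $m\geq2$ on $V$. Let $G\subset\GL(V)$ be a torus, or a finite group with no subgroup of index $2$. Suppose $f$ has an everywhere regular representation of size $n$ that respects $G$. Then there are a $G$-module $U$ of dimension at most $n-1$, equivariant linear maps $\gamma:V\to U$ and $D:V\to\operatorname{End}(U)$, and a linear map $\rho:V\to U^*$, such that
\[
f(x)=\rho(x)D(x)^{m-2}\gamma(x).
\]
\end{lemma}

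\begin{proof}
The matrix $\Lambda=\tilde A(0)$ has rank $n-1$. Let $\mathcal G$ be the algebraic group of triples $(g,P,Q)\in G\times\GL_n\times\GL_n$ such that $\tilde A(gx)=P\tilde A(x)Q^{-1}$ for all $x$, and $Q$ is the identity on $\ker\Lambda$. The first condition gives $P\Lambda=\Lambda Q$, so the second can always be arranged by scaling $P$ and $Q$ together.

The image of $\mathcal G$ in $G$ is closed. The product of two elements outside this image lies in it, because two transpositions cancel. So the image has index at most $2$, and hence is $G$. Let $L$ be a Levi factor of $\mathcal G$ \cite[Chap.~6]{OV}. The unipotent radical of $\mathcal G$ maps trivially to $G$, so $L$ maps onto $G$.

Since $L$ is reductive, $\ker\Lambda$ has an $L$-stable complement in the source of $\Lambda$, and the image of $\Lambda$ has one in the target. In adapted bases, $L$ acts by $Q=\operatorname{diag}(1,h)$ and $P=\operatorname{diag}(*,h)$, and
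\[
\tilde A(x)=\begin{pmatrix}a(x)&\rho(x)\\ \gamma(x)&\Id-D(x)\end{pmatrix}
\]
with $a,\rho,\gamma,D$ linear. Thus $\gamma(gx)=h\gamma(x)$ and $D(gx)=hD(x)h^{-1}$. The change of bases multiplies the determinant by a constant $\kappa\neq0$. As power series,
\[
\frac{\kappa f}{\det(\Id-D)}=a-\sum_{j\geq0}\rho D^j\gamma .
\]
Comparing terms of degree $m$ gives $\kappa f=-\rho D^{m-2}\gamma$. We absorb the constant into $\rho$.

Let $U$ be the span of all vectors $D(v_k)\cdots D(v_2)\gamma(v_1)$ with $k\geq1$ and $v_i\in V$. It is stable under $L$ and under every $D(x)$. The kernel of $L\to G$ fixes each of these vectors, so $U$ is a $G$-module.
\end{proof}

The groups $\FA_m$, $F$ and $F\times F$ are generated by elements of order $3$, so the lemma applies to them.

\subsection{Euclidean prices of tensors}
A \emph{placed tensor} is a tensor together with a point of $\RR^d$ for each factor. These points are its \emph{sites}. Factors with the same site are grouped into one. A \emph{wire} of dimension $q$ from $u$ to $v$ is the tensor $\sum_{a=1}^qe_a\otimes e_a$ with sites $u$ and $v$. For a finite set $Y\subset\RR^d$, put
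\[
\delta(Y)=\sqrt{2\pi}\;\mathbb E\max_{y\in Y}\langle g,y\rangle,
\]
where $g$ is a standard Gaussian vector. We quote the Euclidean pricing theorem of OpenAI \cite{OAI} in the form given in \cite[Def.~4.6 and Thm.~2]{Raz}.

\begin{theorem}[OpenAI]\label{price}
There is a function $H$ on placed tensors, finite on nonzero tensors and equal to $-\infty$ on zero, with the following properties.
\begin{enumerate}
\item $H(Z\otimes Z')=H(Z)+H(Z')$.
\item A linear map applied at one site does not increase $H$. Inserting a factor $\CC$ at a new site does not change $H$.
\item A wire of dimension $q$ from $u$ to $v$ has $H=\|u-v\|\log q$.
\item If $Z_1,\dots,Z_N$ have the same factors and placement, with set of sites $Y$, then
$H(\sum_jZ_j)\leq\max_jH(Z_j)+\delta(Y)\log N$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proofs of lower bounds}
For scalings, each monomial of the permanent produces a chain of weights of $U$, and one weight can serve only a small share of the monomials. The count is of the kind used by Jerrum and Snir \cite{JS} for monotone circuits.

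For row permutations, Lemma \ref{normal} puts the permanent in an ideal generated by a small stable space of forms. Over the ring of invariants, such a space is generated by monomials that involve few rows. This plays the role of the support theorems in \cite{DW}. In the degrees that matter the invariants are free on exponentially many power sums, which we may therefore replace by independent variables. The permanent then becomes the polynomial of a complete graph, with low degree and very many variables, and Theorem \ref{price} applies to it.

A similar exchange between degree and number of variables was used for noncommutative circuits in \cite{CILM}. Here row symmetry takes the place of the order of multiplication. The application of Theorem \ref{price} to graph polynomials follows the method of \cite{OAI}. Our contribution is the reduction to it in \S\ref{stable}.

\section{Proofs of the results on scalings}\label{scalings}

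For $I,J\subset[m]$ with $|I|=|J|$, let $\chi_{I,J}=\prod_{i\in I}s_i\prod_{j\in J}t_j$. This is a character of $T$. Call the pair $(I,J)$ \emph{proper} if $0<|I|<m$.

\begin{lemma}\label{weights}
In Lemma \ref{normal}, let $f=\perm_m$ and $S=G\cap T$.
\begin{enumerate}
\item For each $\sigma\in\FS_m$ and $0<k<m$, there is a $k$-set $I$ such that $\chi_{I,\sigma(I)}|_S$ is a weight of $U$.
\item If the characters $\chi_{I,J}|_S$ of proper pairs are distinct, then $n\geq2^m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\prod_ix_{i\sigma(i)}$ in $\rho D^{m-2}\gamma$ is
\[
\sum\rho(E_m)D(E_{m-1})\cdots D(E_2)\gamma(E_1),
\]
summed over all orderings $E_1,\dots,E_m$ of the matrix units in positions $(i,\sigma(i))$. Some term is nonzero. For that ordering, $D(E_k)\cdots D(E_2)\gamma(E_1)$ is a nonzero vector of weight $\chi_{I,\sigma(I)}|_S$, where $I$ is the set of rows of $E_1,\dots,E_k$. This proves (1).

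A pair of $k$-sets $(I,J)$ satisfies $\sigma(I)=J$ for exactly $k!(m-k)!$ permutations. So at least $\binom mk$ such pairs give weights of $U$. If their characters are distinct, then $n-1\geq\sum_{k=1}^{m-1}\binom mk=2^m-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
We prove by induction on $m\geq1$ that an everywhere regular representation of $\perm_m$ respecting a subtorus $S$ of codimension at most $c$ has size at least $2^{m-c}-1$. By Lemma \ref{vzg} this gives the stated inequality. The case $m=1$ is trivial.

Identify the rational characters of $T$ with the pairs $(\alpha,\beta)\in\QQ^m\times\QQ^m$ such that $\sum\alpha_i=\sum\beta_j$. Those trivial on $S$ form a subspace $N$ of dimension at most $c$. By Lemma \ref{weights}(2), we may assume that two distinct proper pairs have the same character on $S$. Their difference lies in $N$. Its $2m$ coordinates are not all equal, because the pairs are distinct and proper. Hence there are $i,j$ such that the linear form $\alpha_i-\beta_j$ is nonzero on $N$.

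Set $x_{ij}=1$, and set the other entries of row $i$ and column $j$ to zero. This gives an everywhere regular representation of $\perm_{m-1}$. It respects the image $S'$ of the identity component of $S\cap\ker\chi_{\{i\},\{j\}}$. The rational characters of the smaller torus that are trivial on $S'$ are the elements of $N+\QQ(e_i,e_j)$ with $\alpha_i=\beta_j=0$. They form the image of $N\cap\{\alpha_i=\beta_j\}$ under the linear map $(\alpha,\beta)\mapsto(\alpha,\beta)-\alpha_i(e_i,e_j)$. So $S'$ has codimension at most $c-1$, and the induction hypothesis applies.

For the cyclic subgroup, let $\zeta$ be a primitive root of unity of order $4^m-1$. Take the element with $s_i=\zeta^{2^{i-1}}$ and $t_j=\zeta^{2^{m+j-1}}$. It has odd order. The characters of proper pairs take distinct values on it, by uniqueness of binary expansions. So Lemma \ref{weights}(2) applies.

It remains to check that Grenet's representation respects $T$. Its rows are indexed by the sets $I\neq\emptyset$ and its columns by the sets $I\neq[m]$. Up to the sign of one row, its nonzero entries are $1$ in position $(I,I)$, and $x_{i,|I|+1}$ in position $(I\cup\{i\},I)$ for $i\notin I$. An element $g\in T$ is realized by multiplying row $I$ by $\chi_{I,[|I|]}(g)$ and dividing column $I$ by the same number.
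\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The upper bounds are the representations of \cite{LR}, which respect larger groups.

On the diagonal subgroup of $F\times F$, the characters of proper pairs are distinct. By Lemma \ref{weights}(1), some pair of each size $0<k<m$ gives a weight of $U$. The set of weights is stable under $\FA_m\times\FA_m$, and $\FA_m$ is transitive on $k$-sets because $m\geq3$. So every proper pair occurs, and
\[
n-1\geq\sum_{k=1}^{m-1}\binom mk^2=\binom{2m}m-2 .
\]
For $F$, the character $\chi_{I,J}$ restricts to $\prod_{i\in I}s_i$. The same argument shows that all $2^m-2$ of these distinct characters occur.
\end{proof}

\section{Ideals containing the permanent}\label{ideals}

\subsection{The polynomial of a complete graph}
Consider the complete graph on $[d]$. For each vertex $v$, and each labelling $a$ of the $d-1$ edges at $v$ by elements of $\{0,1\}^\ell$, introduce a variable $z_{v,a}$. Put
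\[
K_{d,\ell}=\sum_{a}\prod_{v\in[d]}z_{v,a|_v},
\]
where $a$ runs over the labellings of all edges and $a|_v$ is the restriction to the edges at $v$.

We need the following estimate with explicit dependence on $d$ and $\ell$. Each summand is bounded by the wire construction of \cite{OAI}, as presented in \cite[Lemma~5.2]{Raz}.

\begin{proposition}\label{graph}
Let $d\geq3$ and $\ell\geq640\sqrt{\log d}$. Suppose $K_{d,\ell}=\sum_{i=1}^sg_ih_i$, where each $g_i$ is a form of degree between $d/4$ and $3d/4$. Then $\log s>\ell d^{3/2}/8$.
\end{proposition}

\begin{proof}
Suppose $\log s\leq\ell d^{3/2}/8$. Identify the span of the variables at $v$ with $\bigotimes_{w\neq v}X_{vw}$, where $X_{vw}=\CC^{2^\ell}$ records the label of the edge $\{v,w\}$. Then $K=K_{d,\ell}$ is the tensor product of one wire in $X_{vw}\otimes X_{wv}$ for each edge. Place $X_{vw}$ at the unit vector
\[
y_{vw}=(e_v-e_w)/\sqrt2\in\RR^d.
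\]
Each wire has length $2$, so $H(K)=\ell d(d-1)$.

Take the part of $\sum g_ih_i$ that has degree one in the variables at each vertex. This gives $K=\sum_JK_J$, summed over the sets $J\subset[d]$ with $d/4\leq|J|\leq3d/4$. Each $K_J$ is a sum of at most $s$ products of a tensor on the vertices in $J$ and a tensor on the other vertices.

Fix $J$. Since $y_{wv}=-y_{vw}$, the vector $\beta=\sum_{v\in J}\sum_{w\neq v}y_{vw}$ equals
\[
\frac1{\sqrt2}\Big((d-|J|)\sum_{v\in J}e_v-|J|\sum_{w\notin J}e_w\Big).
\]
Hence $\|\beta\|^2=d|J|(d-|J|)/2\geq3d^3/32$, and $\|\beta\|\geq d^{3/2}/4$. Put $\theta=1/(8\sqrt d)$ and $u=\theta\beta/\|\beta\|$.

Form the product of the following wires: one of dimension $s$ from $u$ to $0$, and one of dimension $2^\ell$ from each $y_{vw}$, ending at $u$ if $v\in J$ and at $0$ otherwise. Linear forms applied at $u$ and at $0$ turn this product into $K_J$. For a unit vector $y$ we have $\|y-u\|\leq1-\langle y,u\rangle+\theta^2/2$. Theorem \ref{price}(1)--(3) therefore gives
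\begin{align*}
H(K_J)&\leq\ell d(d-1)-\ell\theta\|\beta\|+\ell d^2\theta^2/2+\theta\log s\\
&\leq H(K)-\frac{\ell d}{32}+\frac{\ell d}{128}+\frac{\ell d}{64}
=H(K)-\frac{\ell d}{128}.
\end{align*}

The expected maximum of $N$ standard Gaussian variables is at most $\sqrt{2\ln N}$. So the set $Y$ of all $y_{vw}$ has $\delta(Y)\leq\sqrt{8\pi\ln d}<5\sqrt{\log d}$. There are at most $2^d$ sets $J$, and Theorem \ref{price}(4) gives
\[
H(K)<H(K)-\ell d/128+5d\sqrt{\log d}\leq H(K).
\]
This is a contradiction.
\end{proof}

\subsection{Invariants of row permutations}
Let $R$ be the polynomial ring in the entries of an $r\times r$ matrix $x$, with $\FS_r$ permuting the rows. Let $\Av:R\to R^{\FS_r}$ be the averaging map. For a nonzero $\alpha\in\mathbb N^r$, put
\[
x_i^\alpha=\prod_jx_{ij}^{\alpha_j},\qquad p_\alpha=\sum_ix_i^\alpha .
\]
We identify a set of columns with its indicator vector. For nonzero $\alpha^1,\dots,\alpha^k$, M\"obius inversion on the lattice of set partitions $\pi$ of $[k]$ gives the classical formula
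\begin{equation}\label{mobius}
\sum_{i_1,\dots,i_k\text{ distinct}}x_{i_1}^{\alpha^1}\cdots x_{i_k}^{\alpha^k}
=\sum_\pi\mu(\pi)\prod_{B\in\pi}p_{\sum_{a\in B}\alpha^a},
\end{equation}
where $\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!$. It holds for any number of rows. For a scalar $\nu\neq0$, define
\begin{equation}\label{fnu}
f_\nu=\sum_{\pi}\mu(\pi)\,\nu^{|\pi|}\prod_{B\in\pi}p_B,
\end{equation}
summed over the partitions of the $r$ columns. Then $f_1=\perm_r$.

\begin{lemma}\label{free}
In each degree at most $r$, the monomials in the $p_\alpha$ form a basis of the invariants.
\end{lemma}

\begin{proof}
In these degrees $k\leq r$, so the left sides of \eqref{mobius} are nonzero multiples of the orbit sums of monomials. Indexed by the multisets $\{\alpha^1,\dots,\alpha^k\}$, they form a basis. The right side is $p_{\alpha^1}\cdots p_{\alpha^k}$ plus products with fewer factors, so the transition is unitriangular.
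\end{proof}

\begin{lemma}\label{fewrows}
Let $r$ be even and $1\leq t\leq r/2$. Let $W\subset R$ be an $\FS_r$-stable space of forms of degree $r/2$ with $\dim W<\binom{r/2}{t}$. Then $W$ lies in the $R^{\FS_r}$-module generated by the monomials that involve at most $t$ rows.
\end{lemma}

\begin{proof}
A monomial of degree $r/2$ is fixed by a conjugate of $\FS_{r/2}$. So every constituent $[\lambda]$ of $W$ has $\lambda_1\geq r/2$.

Suppose $r-\lambda_1\geq t$. Choose a subdiagram $\eta\subset\lambda$ consisting of the first row and $t$ further boxes. Put $1,\dots,t$ in the first $t$ boxes of its first row. Any $t$ of the remaining $\lambda_1$ numbers can then go below the first row in a standard tableau of shape $\eta$. Hence $\dim[\lambda]\geq\dim[\eta]\geq\binom{\lambda_1}{t}>\dim W$, which is impossible.

Thus every constituent has a nonzero $\FS_{r-t}$-fixed vector, and $W$ is spanned by translates of such vectors. Let $\FS_{r-t}$ permute the last $r-t$ rows. By \eqref{mobius}, its invariants are generated by the variables in the first $t$ rows and the power sums of the other rows. These power sums equal $p_\alpha-\sum_{i\leq t}x_i^\alpha$, and the lemma follows.
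\end{proof}

\subsection{Stable ideals}\label{stable}

\begin{proposition}\label{ideal}
Let $d\geq256$ and $\ell\geq640\sqrt{\log d}$ be integers. Put $r=d(d-1)\ell$ and $t=\lfloor\sqrt d/16\rfloor$. Let $W\subset R$ be an $\FS_r$-stable space of forms of degree $r/2$. If the ideal generated by $W$ contains $f_\nu$ for some $\nu\neq0$, then $\dim W\geq\binom{r/2}{t}$.
\end{proposition}

\begin{proof}
We first construct a specialization of the invariants. Index the $r$ columns by the triples $(e,k,\varepsilon)$, where $e$ is an edge of the complete graph on $[d]$, $k\in[\ell]$ and $\varepsilon\in\{0,1\}$. Put $b=(d-1)\ell$, so that $r=db$.

To each variable $z_{v,a}$ attach a set $B(v,a)$ of $b$ columns. For each edge $e=\{v,w\}$ and each $k$, it contains $(e,k,a(e)_k)$ if $v<w$, and $(e,k,1-a(e)_k)$ if $v>w$. These sets are distinct. Call them \emph{admissible}, and define
\[
\varphi(p_\alpha)=\begin{cases}z_{v,a}&\text{if }\alpha=B(v,a),\\0&\text{if $\alpha$ is not an admissible set.}\end{cases}
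\]
By Lemma \ref{free}, $\varphi$ extends to a linear map on the invariants of degree at most $r$, and it is multiplicative on products of total degree at most $r$. It sends a form of degree $j$ to zero or to a form of degree $j/b$.

We compute $\varphi(f_\nu)$. Consider a partition of the columns into admissible sets, with $n_v$ of them attached to $v$. Counting the columns of the edge $\{v,w\}$ gives $n_v+n_w=2$ for all $v\neq w$. Since $d\geq3$, every $n_v$ equals $1$. The sets chosen at $v$ and $w$ are disjoint exactly when they give the same label to $\{v,w\}$. So these partitions correspond to the edge labellings, and
\begin{equation}\label{image}
\varphi(f_\nu)=\big((-1)^{b-1}(b-1)!\,\nu\big)^d\,K_{d,\ell}.
\end{equation}

Now suppose $\dim W<\binom{r/2}{t}$. Write $f_\nu=\sum_ig_ih_i$, where the $g_i$ are a basis of $W$ and the $h_i$ are forms of degree $r/2$. By Lemma \ref{fewrows}, $g_i=\sum_Mg_{i,M}M$. Here $M$ runs over monomials of degree at most $r/2$ involving at most $t$ rows, and $g_{i,M}$ is an invariant form of degree $r/2-\deg M$. Averaging and applying $\varphi$ gives
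\begin{equation}\label{decomp}
\varphi(f_\nu)=\sum_{i,M}\varphi(g_{i,M})\,\varphi\big(\Av(Mh_i)\big).
\end{equation}

Call $M$ \emph{good} if its exponent vector in each row is a subset of an admissible set. Only good monomials contribute to \eqref{decomp}. Indeed, suppose some row of $M$ has an exponent $\alpha$ that is not such a subset. Apply \eqref{mobius} to each monomial of $Mh_i$. Every product on the right has a factor $p_{\alpha'}$ with $\alpha'\geq\alpha$ in all coordinates, and $\varphi$ kills this factor.

A good monomial has degree at most $tb$. So each nonzero $\varphi(g_{i,M})$ that contributes has degree between $d/2-t\geq d/4$ and $d/2$.

There are at most $d\,3^b$ subsets of admissible sets, counting the empty set. Hence there are at most $(rd\,3^b)^t$ good monomials. Also $\dim W\leq r^t$, and $r^2d\leq b^5\leq(4/3)^b$ because $b\geq d\geq256$. So the number $s$ of contributing terms satisfies
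\[
s\leq(r^2d\,3^b)^t\leq4^{bt},\qquad\text{whence}\qquad\log s\leq2bt\leq\ell d^{3/2}/8 .
\]
With \eqref{image} and \eqref{decomp}, this contradicts Proposition \ref{graph}.
\end{proof}

\section{Proofs of the results on permutations}\label{perms}

Theorems \ref{main} and \ref{anygroup} both follow from the next statement.

\begin{proposition}\label{blocks}
There is a constant $c_0>0$ such that the following holds for all large $k$. Suppose $\Gamma\subset\FS_m\times\FS_m$ fixes each of $k$ columns. Suppose it also permutes $k$ disjoint nonempty sets of rows, and induces $\FA_k$ on them. Then
\[
\log\edc_\Gamma(\perm_m)\geq c_0\,k^{1/4}(\log k)^{7/8}.
\]
\end{proposition}

\begin{proof}
Let $\ell=\lceil640\sqrt{\log k}\rceil$, and let $d$ be the largest integer with $r=d(d-1)\ell\leq k$. For large $k$, the numerical hypotheses of Proposition \ref{ideal} hold, $r\geq k/2$, and
\[
t=\lfloor\sqrt d/16\rfloor=\Theta\big(k^{1/4}(\log k)^{-1/8}\big).
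\]

The given sets of rows have a common size $\nu$. Choose $r$ of them, $I_1,\dots,I_r$, and replace $\Gamma$ by a subgroup inducing $\FA_r$ on these. Number the columns so that the first $r$ are fixed. For an $r\times r$ matrix $\xi$, define an $m\times m$ matrix $x(\xi)$ by
\[
x(\xi)_{ij}=\begin{cases}\xi_{aj}&\text{if $j\leq r$ and $i\in I_a$,}\\0&\text{if $j\leq r$ and $i\notin I_1\cup\dots\cup I_r$,}\\1&\text{if $j>r$.}\end{cases}
\]
The power sums of the first $r$ columns are $\nu p_\alpha(\xi)$. Thus \eqref{mobius} and \eqref{fnu} give $\perm_m(x(\xi))=(m-r)!\,f_\nu(\xi)$. This is nonzero by Lemma \ref{free}.

Let $\tilde A$ be a representation of $\perm_m$ of size $n$ that respects $\Gamma$. Then $\xi\mapsto\tilde A(x(\xi))$ is everywhere regular by Lemma \ref{vzg}, and it respects the even permutations of the rows of $\xi$. Apply Lemma \ref{normal} to it.

The coordinates of $D(\xi)^{r/2-1}\gamma(\xi)$ span an $\FA_r$-stable space $W_0$ of forms of degree $r/2$. Its dimension is at most $n-1$, and its ideal contains $f_\nu$. For a transposition $\tau$, the space $W_0+\tau W_0$ is $\FS_r$-stable. Proposition \ref{ideal} gives, for large $k$,
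\[
2n\geq\binom{r/2}{t}\geq\Big(\frac r{2t}\Big)^t\geq k^{t/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{blocks} with $k=m$, taking the single rows as the sets.
\end{proof}

For Theorem \ref{anygroup} we use a standard consequence of a theorem of Praeger and Saxl \cite{PS}. They proved that a primitive permutation group of degree $N$ not containing $\FA_N$ has order less than $4^N$.

\begin{lemma}\label{groups}
Let $k\geq16$. A permutation group $\Gamma$ of degree $N$ and order greater than $k^{N-1}$ has a subgroup that permutes $k$ disjoint nonempty sets and induces $\FA_k$ on them.
\end{lemma}

\begin{proof}
Suppose $\Gamma$ has no such subgroup. This property passes to subgroups, and to the groups induced on invariant subsets and on systems of blocks. We show $|\Gamma|\leq k^{N-1}$ by induction, the case $N=1$ being trivial.

If $\Gamma$ is intransitive, it embeds in the product of the groups induced on two complementary invariant sets, so $|\Gamma|\leq k^{N-2}$. If it has a system of $a>1$ blocks of size $b>1$, then $|\Gamma|\leq k^{a-1}(k^{b-1})^a=k^{N-1}$. If it contains $\FA_N$, then $N<k$ and $|\Gamma|\leq N!\leq k^{N-1}$. In the remaining case, $|\Gamma|<4^N\leq16^{N-1}$ by \cite{PS}.
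\end{proof}

\begin{proof}[Proof of Theorem \ref{anygroup}]
Since $|\Gamma|\leq m^{2m}$, we may assume $\epsilon\leq2$. Put $k=\lceil m^{\epsilon/3}\rceil$. Let $\Gamma_0\subset\Gamma$ be the subgroup fixing each of the first $k$ rows and each of the first $k$ columns. For large $m$,
\[
|\Gamma_0|\geq m^{\epsilon m-2k}>k^{2m}.
\]
So $\Gamma_0$ induces a group of order greater than $k^m$ on the rows or on the columns. Transposing $x$ if necessary, assume it does so on the rows. Lemma \ref{groups} now gives a subgroup of $\Gamma_0$ to which Proposition \ref{blocks} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We show that there is an integer $C$ such that, for $m\geq3$ and $1\leq b\leq m$,
\begin{equation}\label{upper}
\edc_{\FA_m}(\perm_m)\leq m^{m/b}\dc(\perm_q)^C,\qquad q=m^{Cb}.
\end{equation}
The proposition follows on taking $b=\lceil2m^{1-\alpha}\log m\rceil$. Indeed, its hypothesis then gives $\log\dc(\perm_q)\geq m^\alpha/(2C)$, while $\log q=m^{1-\alpha+o(1)}$.

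In \eqref{fnu}, with $r=m$ and $\nu=1$, expand the power sums $p_B$ with $|B|>b$. This gives
\[
\perm_m(x)=\sum_{0\leq j\leq m/b}\ \sum_{i\in[m]^j}\Phi_j\big(x_{i_1},\dots,x_{i_j};(p_B)_{|B|\leq b}\big),
\]
where
\[
\Phi_j\big(\xi_1,\dots,\xi_j;(z_B)\big)=\sum_\pi\mu(\pi)\,\xi_1^{B_1}\cdots\xi_j^{B_j}\prod_{B\in\pi,\ |B|\leq b}z_B .
\]
The last sum is over the partitions with exactly $j$ blocks of size greater than $b$, listed as $B_1,\dots,B_j$ by their least elements.

The polynomial $\Phi_j$ is multilinear in $m^{O(b)}$ variables, and its coefficients are integers computable in time $m^{O(b)}$. By Valiant's criterion and the completeness of the permanent \cite{Val}, \cite[Chap.~2]{Bur}, it is a projection of $\perm_q$ when $C$ is large. The determinant has branching programs of polynomial size \cite{MV}. So $\Phi_j$ has a branching program of size $\dc(\perm_q)^{O(1)}$, with edges labelled by variables and constants.

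Take one copy of this program for each pair $(j,i)$, with $x_{i_a}$ substituted for $\xi_a$. Replace each edge labelled $z_B$ by $m$ parallel paths computing $x_1^B,\dots,x_m^B$. Identify all the sources, and identify all the sinks. The resulting program computes $\perm_m$. Row permutations act on it by automorphisms that fix the source and the sink. If $N(x)$ is its weighted adjacency matrix, then
\[
\perm_m(x)=\det\begin{pmatrix}0&-e_{\mathrm{source}}^{\mathsf T}\\ e_{\mathrm{sink}}&\Id-N(x)\end{pmatrix}.
\]
A row permutation of $x$ conjugates this matrix by a permutation matrix. Since $\dc(\perm_q)\geq q\geq m$, its size satisfies \eqref{upper} when $C$ is large.
\end{proof}

\end{document}
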